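# Optimal Action of Yang-Baxter Hamiltonians in Noisy Environments: Sharp Limits on Entanglement and Nonlocality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a Hamiltonian can protect two-qubit entanglement from local Markovian noise. For arbitrary noise of equal total strength on the two qubits and any static Hamiltonian, the stationary singlet fraction is at most $(3+\sqrt5)/8\approx0.6545$. The Hamiltonians obtained by Yang-Baxterization attain this value from every initial state. This proves and extends a conjecture of Sauer, Gneiting and Buchleitner. Under relaxation and dephasing, unequal rates, time-dependent control and noiseless ancillas together cannot raise the long-time average above $0.66$. We also show that no stationary state of two qubits under nonzero local noise violates the CHSH inequality.

## 1. Introduction

Teleportation and device-independent cryptography consume entanglement, and contact with an environment destroys it. Even when the environment cannot be changed, the Hamiltonian often can. It is therefore important to know which Hamiltonian compensates the loss best, and how much entanglement then survives.

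Unitary solutions of the Yang-Baxter equation (YBE) are entangling gates [1], and Yang-Baxterization produces two-qubit Hamiltonians from them [2]. Duran [3] computed the entanglement of formation, coherence and measurement-induced disturbance of two families of states under three such Hamiltonians; see also [4]. He concluded that suitable parameters can create optimal conditions for information tasks in a noisy environment. The evolution calculated in [3] is unitary, however, and no comparison with other Hamiltonians is made.

The closest work on the optimum is by Sauer, Gneiting and Buchleitner [5,6], who considered spontaneous decay at equal rates. They proved that the stationary fidelity with $(|00\rangle\pm|11\rangle)/\sqrt2$ is at most $2/3$ for every Hamiltonian. An Ising coupling reaches $(3+\sqrt5)/8$ (see also [7]), and they conjectured that this value is optimal [6, Sec. 3.3].

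Bell nonlocality has mainly been studied for particular thermal machines. Brask et al. [8] obtained no-go results for the minimal two-qubit machine, and Khandelwal et al. [9] excluded a perfect Bell state for every two-qubit Hamiltonian. Longstaff [10] recently found a two-qubit machine with nonlocal steady states.

Here we prove the conjecture of [6] for all maximally entangled target states and all local noise of equal strength (Theorem 1). The three Yang-Baxter models of [3] are thus optimal among all static Hamiltonians. For relaxation and dephasing we give a bound below $2/3$ that holds for arbitrary rates, control and system size (Theorem 2). We then exclude stationary CHSH violation for all local noise (Theorem 3).

Sec. 2 introduces the measures, Sec. 3 the Hamiltonians and Sec. 4 the noise. The results are derived in Sec. 5 and discussed in Sec. 6.

## 2. Quantum Correlation Measures

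### 2.1. Singlet fraction

The singlet fraction of a two-qubit state is $F(\rho)=\max_\Phi\langle\Phi|\rho|\Phi\rangle$, where $\Phi$ runs over the maximally entangled vectors. The standard teleportation protocol has fidelity $(2F+1)/3$ [11]. We write
$$F_*=\frac{3+\sqrt5}{8}.$$

### 2.2. CHSH value and symmetric extensions

Let $\mathcal B(\rho)$ be the largest CHSH value obtainable with spin observables, so that violation means $\mathcal B>2$. A symmetric extension of $\rho_{AB}$ on $B$ is a state $\rho_{ABB'}$ whose $AB$ and $AB'$ marginals both equal $\rho_{AB}$. We use two known facts.

* A two-qubit state has such an extension if and only if $\operatorname{tr}\rho_B^2\ge\operatorname{tr}\rho^2-4\sqrt{\det\rho}$ [12].
* A state with such an extension violates no Bell inequality with two settings on $B$ [13].

## 3. Yang-Baxter Hamiltonians

The Hamiltonians of [2,3] have the form $R(\theta,\varphi)H_0R^{-1}(\theta,\varphi)$. Here $R$ is one of three unitary solutions of the YBE, and $H_0=B(S_1^z+S_2^z)+J(S_1^z-S_2^z)+gS_1^zS_2^z$. With $S^+=|0\rangle\langle1|$ and the choice $\theta=\pi/2$ of [3], they are
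$$
\begin{aligned}
H_1&=J(S_1^z-S_2^z)+gS_1^zS_2^z+iB(e^{i\varphi}S_1^+S_2^+-e^{-i\varphi}S_1^-S_2^-),\\
H_2&=B(S_1^z+S_2^z)+gS_1^zS_2^z+iJ(e^{i\varphi}S_1^+S_2^--e^{-i\varphi}S_1^-S_2^+),\\
H_3&=J(S_1^+S_2^-+S_1^-S_2^+)+gS_1^zS_2^z-iB(e^{i\varphi}S_1^+S_2^+-e^{-i\varphi}S_1^-S_2^-).
\end{aligned}
$$

## 4. Dynamical Models

We consider the master equation
$$
\dot\rho=-i[H,\rho]+\sum_L\mathcal D_L(\rho),\qquad \mathcal D_L(\rho)=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.\tag{1}
$$
The noise is *local* if each jump operator $L$ acts on one qubit. We take every $L$ traceless, since a multiple of the identity can be absorbed into $H$. The *strength* of the noise on qubit $A$ is
$$\Gamma_A=\sum_{L\text{ on }A}\operatorname{tr}L^\dagger L,$$
with the trace taken on $\mathbb C^2$, and likewise for $B$. The model includes relaxation at any temperature, dephasing, depolarization and squeezed baths, along any axes.

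If $\rho$ is stationary and $G$ commutes with $\rho$, then
$$
\sum_LT_G(L)=0,\qquad T_G(L)=\operatorname{tr}(GL\rho L^\dagger)-\operatorname{tr}(G\rho L^\dagger L).\tag{2}
$$
These constraints do not involve $H$. They are the starting point of [5,6], where the case $G=\rho$ is exploited. We combine that case with the projector onto the dominant eigenvector.

## 5. Entanglement in Noisy Yang-Baxter Systems

### 5.1. Action of $H_1$, $H_2$ and $H_3$ under relaxation

Let each qubit have the single jump operator $\sqrt\Gamma\,|0\rangle\langle1|$, and let $B>0$. Substitution in Eq. (1) shows that for $H_1$ the state
$$
\rho_{YB}=\frac{B^2\,\mathbb I+\Gamma^2|00\rangle\langle00|-B\Gamma\,(e^{i\varphi}|00\rangle\langle11|+\text{h.c.})}{\Gamma^2+4B^2}\tag{3}
$$
is stationary for all $J$ and $g$. It has full rank, and the jump operators and their adjoints generate all $4\times4$ matrices. By Frigerio's theorem [14], these two properties imply that every initial state converges to it.

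The same holds for $H_3$ with the sign of the coherence reversed. It also holds for $H_2$, with $J$ in place of $B$, if the second qubit relaxes to $|1\rangle$: flipping that qubit brings $H_2$ to the form $H_1$.

The overlap of $\rho_{YB}$ with $(|00\rangle-e^{-i\varphi}|11\rangle)/\sqrt2$ is
$$
\frac12+\frac{B(\Gamma-B)}{\Gamma^2+4B^2},\qquad\text{which equals }F_*\text{ at }\ \frac B\Gamma=\frac{\sqrt5-1}{4}.\tag{4}
$$
Up to a phase, this is the state found for Ising coupling in [6]. We now show that it cannot be improved.

### 5.2. Optimality among all Hamiltonians and local environments

**Theorem 1.** *Let the noise on two qubits be local with $\Gamma_A=\Gamma_B>0$, and let $H$ be any time-independent Hamiltonian. Every stationary state satisfies $F\le(3+\sqrt5)/8$. Equality is attained by the Yang-Baxter models of Sec. 5.1.*

*Proof.* Suppose that a stationary state has $F>F_*$. Steps 1 and 2 confine it to a small region, and Step 3 contradicts Eq. (2) in that region. Decimal bounds are rounded in the safe direction.

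Rescale time so that $\Gamma_A=\Gamma_B=1$, and divide $\rho$ by its largest eigenvalue. In suitable local bases,
$$
\rho=|\psi\rangle\langle\psi|+\rho',\qquad |\psi\rangle=c|00\rangle+s|11\rangle,
$$
with $c=\cos\alpha$, $s=\sin\alpha$ and $0\le\alpha\le\pi/4$. Put $S=\sin2\alpha$, $C=\cos2\alpha$ and $\tau=s^2/c^2$.

We write $\rho'\ge0$ as a $3\times3$ matrix in the basis $|01\rangle$, $|10\rangle$, $|\chi\rangle=s|00\rangle-c|11\rangle$ of $\psi^\perp$. Let $p_1,p_2,p_3$ be its diagonal entries, and put
$$p=p_1+p_2,\qquad d^2=|\rho'_{13}|^2+|\rho'_{23}|^2\le pp_3 .$$
Exchanging the qubits fixes $\psi$ and $\chi$ and interchanges the first two basis vectors.

A jump operator on $A$ has the form $L=u|0\rangle\langle1|+v|1\rangle\langle0|+w\sigma_z$, with $\operatorname{tr}L^\dagger L=|u|^2+|v|^2+2|w|^2$. The projections of $L\psi$ and $L^\dagger\psi$ onto $\psi^\perp$, and the compression of $L$ to $\psi^\perp$, are
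$$
\zeta=\begin{pmatrix}su\\cv\\Sw\end{pmatrix},\qquad
\xi=\begin{pmatrix}s\bar v\\c\bar u\\S\bar w\end{pmatrix},\qquad
L'=\begin{pmatrix}w&0&-cu\\0&-w&sv\\-cv&su&-Cw\end{pmatrix}.
$$
For $G=|\psi\rangle\langle\psi|$, Eq. (2) involves $T_\psi(L)=\langle\xi|\rho'|\xi\rangle-\|\zeta\|^2$. For $G=a|\psi\rangle\langle\psi|+\rho'$ it involves
$$
T_G(L)=aT_\psi(L)+\langle\zeta|\rho'|\zeta\rangle+\operatorname{tr}(\rho'L'\rho'L'^\dagger)-\operatorname{tr}\big[\rho'^2(L'^\dagger L'+|\xi\rangle\langle\xi|)\big].\tag{5}
$$

**Step 1: consequences of $F>F_*$.** Define
$$
\kappa_0=2-\frac1{F_*}=2\sqrt5-4,\qquad \beta=(3-\sqrt5)S-\frac{\kappa_0}2,\qquad \kappa=\beta+\kappa_0 .
$$
Then $1+\beta=(1+S)/(2F_*)$ and $1-\kappa=(1-S)/(2F_*)$.

Put $\lambda=F_*(1+p+p_3)$. Some maximally entangled $\Phi$ satisfies $\lambda<\langle\Phi|\rho|\Phi\rangle\le1$. Hence $p+p_3<1-\kappa_0$, and so $\lambda-p-p_3>\kappa_0$.

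Write $\Phi=\cos\vartheta\,\Phi_e+\sin\vartheta\,\Phi_o$, with unit vectors $\Phi_e\in\operatorname{span}\{|00\rangle,|11\rangle\}$ and $\Phi_o\in\operatorname{span}\{|01\rangle,|10\rangle\}$. The two coefficients of $\Phi_e$ have equal modulus, so $f=|\langle\psi|\Phi_e\rangle|^2\le(1+S)/2$. We have
$$
\begin{aligned}
\langle\Phi|\rho|\Phi\rangle&\le\cos^2\!\vartheta\,[f+(1-f)p_3]+2|\cos\vartheta\sin\vartheta|\sqrt{1-f}\,d+p\sin^2\!\vartheta\\
&\le\cos^2\!\vartheta\,[f+(1-f)p_3']+\lambda\sin^2\!\vartheta,
\end{aligned}
$$
where $p_3'=p_3+d^2/(\lambda-p)\le p_3+p<1$. Therefore $\lambda<\frac{1+S}2+\frac{1-S}2p_3'$. Dividing by $F_*$ gives
$$
p+\kappa p_3<\beta+\eta d^2,\qquad \eta=\frac{1-\kappa}{\lambda-p}.\tag{6}
$$

Using $p_3'\le p+p_3$ instead gives $\kappa(p+p_3)<\beta$. Thus $\beta>0$, $s>0$ and $\kappa>\kappa_0$. Since
$$(1-\kappa)\beta\le\tfrac14(1-\kappa_0)^2<0.0697,$$
we get $\eta p<0.0697/\kappa_0^2<\kappa$. Now Eq. (6) and $d^2\le pp_3$ yield
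$$
p<\beta,\qquad \eta p<0.0697/\kappa_0<0.148 .\tag{7}
$$

**Step 2: balance of the dominant eigenvector.** Let $s^2\ell$ be the sum of $T_\psi(L)$ over the jumps on $A$. By Eq. (2) the sum over $B$ is $-s^2\ell$, and by symmetry we may assume $\ell\ge0$. For $-1<\ell'\le\ell$, some nonzero jump on $A$ satisfies $T_\psi(L)\ge s^2\ell'\operatorname{tr}L^\dagger L$, that is,
$$
\langle\xi|\rho'|\xi\rangle\ge s^2(1+\ell')|u|^2+c^2(1+\tau\ell')|v|^2+S^2\Big(1+\frac{\ell'}{2c^2}\Big)|w|^2 .
$$
Positivity of $\rho'$ bounds the left side by $(c|u|\sqrt{p_2}+s|v|\sqrt{p_1}+S|w|\sqrt{p_3})^2$. The Cauchy-Schwarz inequality then gives
$$
1\le\frac{p_2}{\tau(1+\ell')}+\frac{\tau p_1}{1+\tau\ell'}+\frac{p_3}{1+\ell'/(2c^2)} .
$$
Multiply by $1+\ell'$ and use $(1+\ell')/(1+k\ell')\le1+(1-k)\ell'$ for $0\le k\le1$:
$$
1+\ell'\le\frac{p_2}\tau+\tau p_1\,[1+(1-\tau)\ell']+p_3\,[1+\tfrac12(1-\tau)\ell'].\tag{8}
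$$
This is trivially true at $\ell'=-1$ as well. The jumps on $B$ give the same inequality with $p_1\leftrightarrow p_2$ at $\ell'=-\min(\ell,1)$.

If $p_2\ge p_1$, add that inequality to Eq. (8) at $\ell'=\min(\ell,1)$. If $p_2<p_1$, use Eq. (8) at $\ell'=0$. In both cases $2\le(\tau^{-1}+\tau)p+2p_3$, so
$$
p\ge\nu(1-p_3),\qquad \nu=\frac{2\tau}{1+\tau^2}=\frac{S^2}{2-S^2}.
$$
Combining this with Eq. (6) and $d^2\le pp_3$, we obtain
$$
(\kappa_0-\eta p)\,p_3<(\beta-\nu)(1-p_3).\tag{9}
$$
By Eq. (7), $\beta>\nu$.

The function $\beta-\nu$ is concave in $S$ and negative at $S=0.47$ and $S=0.62$. At $S=0.55$ its value is $0.005891\ldots$ and its slope is $0.00044\ldots$. Hence $0.47<S<0.62$ and $\beta-\nu<0.00593$. In particular,
$$
0.062<\tau<0.121,\quad 0.892<c^2<0.942,\quad C>0.784,\quad \beta<0.238,\quad\kappa<0.71 .
$$
It follows that $\lambda-p\ge F_*-(1-F_*)p>0.572$ and $\tau=\nu(1+\tau^2)/2<0.508\beta$. Therefore $\eta p<0.122$ and $\eta\tau<0.062$, and Eq. (9) gives $0.35\,p_3<\beta-\nu$.

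Let $\alpha_*=\frac14\arctan2$ and $\delta=2(\alpha-\alpha_*)$. The identity
$$c^4\,\tfrac{1+S}2+s^4\,\tfrac{1-S}2=\tfrac18(3+\cos4\alpha+2\sin4\alpha)=F_*-\tfrac{\sqrt5}4\sin^2\delta$$
shows that
$$
\Lambda:=2\tau+\kappa\tau^2-\beta=\frac{\sqrt5}{4F_*}(1+\tau)^2\sin^2\delta\ \ge\ 0.85\sin^2\delta .\tag{10}
$$
For $\tau\le0.085$ we have $\kappa<0.647$, and Eq. (10) gives $\beta-\nu\le\kappa\tau^2+2\tau^3<0.07\tau$. For $\tau\ge0.085$ the same bound follows from $\beta-\nu<0.00593$. We conclude that
$$
p_3<0.017,\qquad p_3<0.2\,\tau .
$$

**Step 3: the second balance equation.** Define $\gamma$ by $1+\gamma/2=C/\kappa$ evaluated at $\alpha_*$, so that $0.667<\gamma<0.668$. Write
$$
\rho'=\tau\begin{pmatrix}m_1&z&h_1\\ \bar z&m_2&h_2\\ \bar h_1&\bar h_2&r\end{pmatrix},
$$
and introduce
$$
\begin{gathered}
q=m_1+m_2-2,\qquad x=r-\tau,\qquad y=m_2-1,\qquad \Delta=\tfrac12(m_2-m_1)=y-\tfrac q2,\\
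b=c^2+s^2p_3,\qquad j=2+\gamma+b-p_3,\qquad n=1-p_3+(2+\gamma)\tau,\\
|h|^2=|h_1|^2+|h_2|^2,\qquad N^2=c^2|h|^2+S\operatorname{Re}(h_1h_2)=|ch_1+s\bar h_2|^2+C|h_2|^2 .
\end{gathered}
$$
Steps 1 and 2, together with $\rho'\ge0$ and $N^2\ge(c^2-sc)|h|^2$, give
$$
\begin{gathered}
r<0.2,\qquad q<\kappa\tau<0.09,\qquad -1\le y<1.09,\qquad |z|^2\le m_1m_2<1.1,\\
\tau|h|^2\le(m_1+m_2)p_3<0.0356,\qquad |h|^2\le1.72N^2,\\
0.892<b<0.944,\qquad 3.54<j<3.61,\qquad n^2<1.751 .
\end{gathered}\tag{11}
$$

Choose $a=p_3+\tau j/c^2$ in Eq. (5). We claim that every nonzero jump on $A$ satisfies
$$
T_G(L)<\tau^2\gamma\Delta\operatorname{tr}L^\dagger L .\tag{12}
$$
The choice of $a$ and the bounds (6) and (11) are symmetric in the two qubits. So Eq. (12) also holds on $B$, with $-\Delta$ in place of $\Delta$. Summing over all jumps and using Eq. (2) gives
$$0<\tau^2\gamma\Delta(\Gamma_A-\Gamma_B)=0,$$
a contradiction. It remains to prove Eq. (12).

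Put $v=\sqrt\tau\,V$ and $w=\Omega/(2c)$, so that $\operatorname{tr}L^\dagger L=|u|^2+\tau|V|^2+\frac{1+\tau}2|\Omega|^2$. Multiplying out Eq. (5), we find
$$
\tau^{-2}T_G(L)=A_1|u|^2-A_2|V|^2-A_3|\Omega|^2+2\operatorname{Re}\big(A_{12}\bar uV+A_{13}\bar u\Omega+A_{23}\bar V\Omega\big),
$$
where
$$
\begin{aligned}
A_1&=(1+c^2x)q+Cx-c^2x^2+\gamma y-y^2-|z|^2-N^2-|h_2|^2,\\
A_2&=j+br-bm_2+\tau\big[m_1^2-(r+\tau j)m_1+|z|^2+|h_1|^2+s^2|h|^2+S\operatorname{Re}(h_1h_2)\big],\\
A_3&=j(1-p_3)+(1+\tau)|z|^2+|h_1|^2+\tau|h_2|^2,\\
A_{12}&=nz+\sqrt\tau\,(c^2h_1^2+s^2\bar h_2^2),\\
A_{13}&=c^2(1+r)h_1+\sqrt\tau\,(j-1-y)\bar h_2+zh_2,\\
A_{23}&=bh_2+\sqrt\tau\,(\tau j-m_1)\bar h_1+\tau\bar zh_1 .
\end{aligned}
$$

*The coefficient of $|u|^2$.* We have $A_1-\gamma\Delta=\Theta-y^2-|z|^2-N^2-|h_2|^2$, where
$$\Theta=(1+\tfrac\gamma2+c^2x)q+Cx-c^2x^2 .$$
The factor multiplying $q$ lies in $(1.22,1.47)$, and Eq. (6) reads $q+\kappa x<\eta\tau|h|^2-\Lambda/\tau$. Hence
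$$
\Theta<1.47\,\eta\tau|h|^2-1.22\,\Lambda/\tau+\big[C-(1+\tfrac\gamma2)\kappa\big]x-c^2(1+\kappa)x^2 .
$$
The square bracket vanishes at $\delta=0$. Its derivative in $\delta$ is $-S-(1+\frac\gamma2)(3-\sqrt5)C$, of modulus below $1.43$. The last two terms therefore sum to at most $0.6\,\delta^2$, while Eq. (10) and $|\delta|<\pi/2$ give $1.22\Lambda/\tau\ge3\delta^2$. With $\eta\tau<0.062$ and Eq. (11),
$$
\Theta<0.16N^2 .\tag{13}
$$

*The cross terms.* Five of them are bounded by the arithmetic-geometric mean inequality, the last using $|h_2|^2\le m_2r$:
$$
\begin{aligned}
2|u\Omega zh_2|&\le|uh_2|^2+|\Omega z|^2,\\
2\sqrt\tau\,|u\Omega yh_2|&\le\tfrac14y^2|u|^2+4\tau|\Omega h_2|^2,\\
2\tau|V\Omega zh_1|&\le\tau|Vh_1|^2+\tau|\Omega z|^2,\\
2\sqrt\tau\,|(\tau j-m_1)V\Omega h_1|&\le\tau(\tau j-m_1)^2|V|^2+|\Omega h_1|^2,\\
2b|V\Omega h_2|&\le2br|V|^2+\tfrac12bm_2|\Omega|^2 .
\end{aligned}
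$$
Let $X=c^2(1+r)h_1+\sqrt\tau(j-1)\bar h_2$. Then
$$
\begin{aligned}
\tau^{-2}T_G(L)-\gamma\Delta\operatorname{tr}L^\dagger L\le{}&(\Theta-\tfrac34y^2-|z|^2-N^2)|u|^2-K_1|V|^2-K_2|\Omega|^2\\
&+2|uV|\big(n|z|+\sqrt\tau c^2|h|^2\big)+2|u\Omega X|,
\end{aligned}\tag{14}
$$
where
$$
\begin{aligned}
K_1&=j-br-bm_2+\gamma\tau\Delta+\tau\big[(\tau j-r)m_1-\tau^2j^2+|z|^2+s^2|h|^2+S\operatorname{Re}(h_1h_2)\big],\\
K_2&=j(1-p_3)-\tfrac12bm_2-3\tau|h_2|^2+\tfrac12\gamma(1+\tau)\Delta .
\end{aligned}
$$
Write $y_+=\max(y,0)$. Using $\tau j>r$, $S<0.62$ and Eq. (11), we get
$$
\begin{aligned}
K_1&\ge2+\gamma-p_3-br-\tau^3j^2-0.31\tau|h|^2-\tfrac12\gamma\tau q-(b-\gamma\tau)y\ \ge\ 2.42-0.91y_+,\\
K_2&=2+\gamma+\tfrac b2-(1+j)p_3-3\tau|h_2|^2-\tfrac14\gamma(1+\tau)q-\tfrac12[b-\gamma(1+\tau)]y\ \ge\ 2.78 .
\end{aligned}
$$

Three cross terms remain. For the first, write
$$X=c(1+r)(ch_1+s\bar h_2)+\sqrt\tau\,[1+\gamma-c^2(p_3+r)]\,\bar h_2 .$$
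By Cauchy-Schwarz, $|X|^2\le[c^2(1+r)^2+1.668^2\tau/C]N^2\le1.79N^2$. Thus
$$2|u\Omega X|\le0.65N^2|u|^2+2.76|\Omega|^2 .$$

For the second, Eq. (11) gives $\sqrt\tau c^2|h|^2\le0.234N$, so
$$2|uV|\sqrt\tau c^2|h|^2\le0.19N^2|u|^2+0.29|V|^2 .$$

For the third, put $K=2.12-0.91y_+$, which exceeds $1.1$ and hence $|z|^2$. Then
$$\Big(\frac{n^2}K-1\Big)|z|^2\le\max(0,\,0.91y_+-0.36)\le\tfrac34y^2,$$
and consequently
$$2n|uVz|\le K|V|^2+\big(|z|^2+\tfrac34y^2\big)|u|^2 .$$

The right side of Eq. (14) is therefore at most
$$(\Theta-0.16N^2)|u|^2-0.01|V|^2-0.02|\Omega|^2,$$
which is negative by Eq. (13). This proves Eq. (12) and the upper bound. Equality follows from Eq. (4). ∎

Taking spontaneous decay at equal rates proves the conjecture of [6]. The best stationary fidelity of standard teleportation in the setting of Theorem 1 is $(7+\sqrt5)/12\approx0.770$.

### 5.3. Unequal rates, time-dependent control and ancillas

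Now consider any finite-dimensional system containing qubits labelled by $k$. In some basis, qubit $k$ has the jump operators $\sqrt{\Gamma_k^\downarrow}\,|0\rangle\langle1|$ and $\sqrt{\Gamma_k^\uparrow}\,|1\rangle\langle0|$. Put $R_k=\Gamma_k^\downarrow+\Gamma_k^\uparrow$. Any further jump operators must be Hermitian, as for dephasing. The rest of the system may be free of noise.

**Theorem 2.** *Let $H(t)$ be any piecewise continuous Hamiltonian on the whole system, whose dimension is $D$. Let $F_k(t)$ be the largest singlet fraction that qubit $k$ has with another qubit. For every initial state and every $T>0$,*
$$
\sum_kR_k\int_0^T\big(F_k(t)-0.66\big)\,dt\le\tfrac12\ln D .\tag{15}
$$

*Proof.* By continuity we may take the initial state of full rank, and the evolution preserves this property. The von Neumann entropy changes at the rate $\sum_L\sigma_L$, where $\sigma_L=-\operatorname{tr}[\mathcal D_L(\rho)\ln\rho]$. For Hermitian $L$ the semigroup is unital, so $\sigma_L\ge0$. The entropy lies in $[0,\ln D]$. It therefore suffices to prove
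$$\sigma_L\ge2(F_k-0.66)\qquad\text{for }L=|0\rangle\langle1|\text{ on qubit }k,$$
since the operator $|1\rangle\langle0|$ is the same after relabelling the basis.

Call this qubit $A$ and its best partner $B$. Choose the basis of $B$ so that the optimal maximally entangled vector is $\Phi=(|00\rangle+|11\rangle)/\sqrt2$.

Relative entropy is monotone under channels [15], the fact behind Spohn's inequality [16]. Apply it to $\rho$ and $\omega\otimes\mathbb I$, where $\omega>0$ acts on $AB$, and to the channel $e^{\epsilon\mathcal D_L}$. Differentiation at $\epsilon=0$ gives
$$
\sigma_L\ge\operatorname{tr}(\rho_{AB}W),\qquad W=-\mathcal D_L^\dagger(\ln\omega)-\frac{d}{d\epsilon}\ln\big(e^{\epsilon\mathcal D_L}\omega\big)\Big|_{\epsilon=0}.
$$
Take $\omega=\operatorname{diag}(1,\omega_1,\omega_2,\omega_3)$ in the basis $\psi,|01\rangle,|10\rangle,\chi$ of Sec. 5.2, with
$$s^2=\tfrac1{11},\qquad \omega_1=0.0815,\qquad\omega_2=0.0685,\qquad\omega_3=0.018 .$$
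The matrix $W$ is real and symmetric, and its nonzero entries are
$$
\begin{aligned}
W_{01,01}&=-(s^2+c^2\omega_3)/\omega_1=-1.3162\ldots,\\
W_{10,10}&=1+\ln\omega_2-s^2\ln\omega_3=-1.3157\ldots,\\
W_{\psi\psi}&=s^2(1-\ln\omega_1)-c^2\omega_2=0.2565\ldots,\\
W_{\chi\chi}&=c^2[1+\ln(\omega_3/\omega_1)]-s^2\omega_2/\omega_3=-0.8098\ldots,\\
W_{\psi\chi}&=sc\Big[\ln\omega_1+\frac{\omega_2+\omega_3}{1-\omega_3}\ln\omega_3\Big]=-0.8224\ldots.
\end{aligned}
$$
On $\operatorname{span}\{\psi,\chi\}$, the operator $2|\Phi\rangle\langle\Phi|$ has diagonal entries $1\pm2\sqrt{10}/11$ and off-diagonal entry $-9/11$.

Consider $W-2|\Phi\rangle\langle\Phi|+1.32\,\mathbb I$. It is positive on $|01\rangle$ and $|10\rangle$. Its remaining $2\times2$ block has diagonal entries above $0.0015$ and $0.085$, and off-diagonal entry of modulus below $0.0044$. The operator is thus positive definite, which gives the required bound on $\sigma_L$. ∎

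If some $R_k>0$, the long-time average of the $F_k$, weighted by the rates, is at most $0.66$. The static Yang-Baxter models come within $0.0055$ of this limit, although the limit allows arbitrarily fast control and any finite noiseless quantum memory.

### 5.4. Bell nonlocality

We return to two qubits and drop all restrictions on the form and balance of the local noise.

**Theorem 3.** *Let the noise be local with $\Gamma_A+\Gamma_B>0$. Every stationary state has a symmetric extension on at least one qubit, and so satisfies $\mathcal B\le2$. Moreover, if a time-dependent Hamiltonian keeps $\mathcal B(\rho_t)\ge\mathcal B_0>2$ throughout an interval of length $T$, then*
$$
T\le\frac{\mathcal B_0^2+4}{\mathcal B_0^2-4}\,\frac{\ln2}{\Gamma_A+\Gamma_B}.\tag{16}
$$

*Proof.* A traceless $2\times2$ matrix is unitarily similar to one with zero diagonal. Up to a phase, a jump on $A$ is therefore $L=u|0\rangle\langle1|+v|1\rangle\langle0|$ in some basis, with $u,v\ge0$. In that basis write $\rho=\begin{pmatrix}X&Z\\Z^\dagger&Y\end{pmatrix}$, with blocks acting on $B$.

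In the Hilbert-Schmidt norm, $\operatorname{tr}\rho_B^2-\operatorname{tr}\rho^2=2\operatorname{tr}XY-2\|Z\|^2$. A direct calculation then gives
$$
\operatorname{tr}[\rho\,\mathcal D_L(\rho)]=\tfrac12(u^2+v^2)(\operatorname{tr}\rho_B^2-\operatorname{tr}\rho^2)+2uv\operatorname{Re}\operatorname{tr}Z^2-u^2\|Y\|^2-v^2\|X\|^2 .
$$
Since $\rho\ge0$, we have $Z=X^{1/2}UY^{1/2}$ for a contraction $U$. Hence $|\operatorname{tr}Z^2|\le\|Z\|^2\le\|X\|\|Y\|$, and the last three terms sum to at most $-(u\|Y\|-v\|X\|)^2\le0$.

Summing over all jumps, the purity $P=\operatorname{tr}\rho^2$ obeys
$$
\dot P\le\Gamma_A(\operatorname{tr}\rho_B^2-P)+\Gamma_B(\operatorname{tr}\rho_A^2-P)\tag{17}
$$
for every Hamiltonian. In a stationary state, one of the two local purities is therefore at least $P$. The facts in Sec. 2.2 give the first statement.

Now suppose $\mathcal B(\rho)\ge\mathcal B_0>2$, and let $\rho_\mu=\mu\rho+(1-\mu)\frac{\mathbb I}2\otimes\rho_B$. This state has marginal $\rho_B$ and violates CHSH for $2/\mathcal B_0<\mu\le1$. By Sec. 2.2,
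$$\operatorname{tr}\rho_B^2<\operatorname{tr}\rho_\mu^2=\tfrac12\operatorname{tr}\rho_B^2+\mu^2\big(P-\tfrac12\operatorname{tr}\rho_B^2\big).$$
Letting $\mu\to2/\mathcal B_0$ gives $\operatorname{tr}\rho_B^2\le8P/(4+\mathcal B_0^2)$, and the same holds for $\rho_A$. Since $\operatorname{tr}\rho_B^2\ge\frac12$, it follows that $P>\frac12$. By Eq. (17),
$$\frac{d}{dt}\ln P\le-(\Gamma_A+\Gamma_B)\frac{\mathcal B_0^2-4}{\mathcal B_0^2+4}.$$
Integrating, with $\frac12<P\le1$, proves Eq. (16). ∎

A noisy two-qubit model of Lindblad form whose steady state violates CHSH, as sought in [8,10], must therefore contain a jump operator that acts on both qubits.

## 6. Concluding Remarks

The suggestion in [3] that Yang-Baxter Hamiltonians can provide optimal conditions in a noisy environment holds in a precise form for teleportation. With the coupling tuned to $(\sqrt5-1)/4$ times the relaxation rate, they drive every input to the largest singlet fraction allowed by any static Hamiltonian under any local noise of equal strength. For tasks that require a lasting CHSH violation the situation is different: no two-qubit Hamiltonian can maintain one against local Markovian noise.

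We have not determined the exact optimum for unequal noise strengths or for time-dependent control. For relaxation and dephasing, the best value over all rates and controls lies between $(3+\sqrt5)/8$ and $0.66$. Theorem 2 does not cover squeezed baths, and none of the results applies to collective or non-Markovian noise.
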